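# The second-largest component of the soft random geometric graph: exact asymptotics in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a supercritical soft random geometric graph in a cube of volume $n$ in $\mathbb R^d$, $d\ge2$, with any radial connection function of bounded support. We prove that the size of the second-largest component, divided by $(\log n)^{d/(d-1)}$, converges in probability to a constant $\kappa$, which we express through a surface tension. The convergence is not almost sure: the lower and upper limits are $\kappa$ and $2^{1/(d-1)}\kappa$. We also show that this component is asymptotically a ball, and we find the exact exponential rate for large finite clusters.

## 1. Introduction

Fix $d\ge2$ and a measurable radial function $g:\mathbb R^d\to[0,1]$ that vanishes outside the unit ball and has $\int g>0$. The graph $G=G_\lambda$ has as vertices a Poisson process of intensity $\lambda$. Each pair $x,y$ of vertices is joined independently with probability $g(x-y)$. We write $G[D]$ for the subgraph induced by $D\subset\mathbb R^d$. Superscripts, as in $G^{u,v}$, denote deterministic extra vertices, joined by the same rule.

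Let $C_0$ be the component of $0$ in $G^0$, let $\theta(\lambda)=\mathbb P(\#C_0=\infty)$, and let $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$. Throughout,
$$\lambda>\lambda_c,\qquad \rho=\lambda\theta(\lambda),\qquad \Lambda_n=[0,n^{1/d}]^d,\qquad G_n=G[\Lambda_n]\quad(n\in\mathbb N).$$
The sizes of the two largest components of a graph are $L_1$ and $L_2$, with ties broken by a fixed rule. The percolated random geometric graph is the case $g=p\mathbf 1_{\{\|x\|\le1\}}$, and the Gilbert graph is the case $p=1$.

### Previous results

* For the Gilbert graph, Penrose and Pisztora [PP] proved surface-order large deviation bounds for $L_1$. Penrose [P1, Ch. 10] showed that $L_2(G_n)$ has order $(\log n)^{d/(d-1)}$ and that $-\log\mathbb P(k\le\#C_0<\infty)$ has order $k^{(d-1)/d}$. The upper and lower constants do not match.
* For $d=2$ and nonincreasing $g$, Penrose [P2] proved that $L_1/n\to\rho$ and $L_2/n\to0$ in probability.
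* For the planar percolated graph, Lichev, Lodewijks, Mitsche and Schapira [LLMS] proved that $L_1/n\to\rho$ almost surely and that $L_2=\Theta((\log n)^2)$ with high probability. They left open the size of $L_2$ for $d\ge3$.
* For soft graphs with $d\ge3$, Penrose [P3] proved a Grimmett–Marstrand slab theorem. Using it, Küpper and Penrose [KP] obtained convergence of $L_1/n$ in mean.
* For lattice percolation, the exact rate for large finite clusters is given by the Wulff construction [ACC, C]. Van der Hofstad and Redig [HR] deduced a strong law for the largest finite cluster seen in a box. Their quantity excludes pieces of the infinite cluster cut off by the boundary, whereas $L_2$ includes them.

### The new result

A *plate* of dimensions $(\ell,t)$, with $t\ge2$, is a congruent copy $\Pi$ of $[0,\ell]^{d-1}\times[-t,t]$. Its *bases* are the two faces at heights $\pm t$, and its other faces are *lateral*. A *crossing* is a path in $G[\Pi]$ from a vertex within distance $1$ of one base to a vertex within distance $1$ of the other. Define the surface tension $\tau$ by
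$$\phi(\ell,t)=-\log\mathbb P(\Pi\text{ has no crossing}),\qquad \tau=\lim_{\eta\downarrow0}\ \liminf_{\ell\to\infty}\frac{\phi(\ell,\eta\ell)}{\ell^{d-1}}.$$
A crossing of a thicker plate contains a crossing of a thinner one, so the limit in $\eta$ is a supremum. With $\omega$ the volume of the unit ball, put
$$\sigma=d\omega\tau,\qquad \kappa=\rho\,\omega\,\sigma^{-d/(d-1)}.$$

**Theorem.** *For every $d\ge2$, every $g$ as above and every $\lambda>\lambda_c$, we have $0<\tau\le\lambda$, and the following hold.*

**(a)** *$L_2(G_n)/(\log n)^{d/(d-1)}\to\kappa$ in probability.*

**(b)** *Almost surely,*
$$\liminf_{n\to\infty}\frac{L_2(G_n)}{(\log n)^{d/(d-1)}}=\kappa,\qquad \limsup_{n\to\infty}\frac{L_2(G_n)}{(\log n)^{d/(d-1)}}=2^{1/(d-1)}\kappa .$$

**(c)** *For every $\alpha>0$, with probability tending to one, some ball of radius $(\sigma^{-1}\log n)^{1/(d-1)}$ contains all but a fraction $\alpha$ of the second-largest component.*

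**(d)** $\displaystyle\lim_{k\to\infty}k^{-(d-1)/d}\log\mathbb P(k\le\#C_0<\infty)=-\kappa^{-(d-1)/d}$.

**(e)** *For every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(|L_1(G_n)/n-\rho|>\varepsilon)\le\exp(-cn^{(d-1)/d})$ for large $n$. In particular, $L_1(G_n)/n\to\rho$ almost surely.*

In the setting of [LLMS], part (a) replaces $\Theta((\log n)^2)$ by
$$L_2(G_n)=\Big(\frac{\lambda\theta}{4\pi\tau^2}+o_{\mathbb P}(1)\Big)(\log n)^2 .$$
It also answers their question for $d\ge3$. To my knowledge, (a)–(d) are new even for the planar Gilbert graph. The larger constant in (b) comes from half-balls resting on the moving faces of $\Lambda_n$.

### Method and credit

Sections 3 and 4 are preparatory. They adapt the renormalisation arguments of Grimmett and Marstrand [GM], Pisztora [Pi] and Penrose and Pisztora [PP]. Proposition 2 is close to the slab theorem of [P3]. We prove it because we need a bound that is uniform up to the corners of a box and valid for $d=2$. As in [DERST], seeds are sought among sprinkled points.

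Section 6 follows the $L^1$ approach to the Wulff construction of Cerf [C] and Bodineau [B], including the idea of cutting along a cheap cross-section. Here degrees are unbounded, so we cut by deleting vertices and compute the cost with the Mecke formula. The resulting estimate is stable under small displacements of the boundary, which is what gives (b).

## 2. Notation and tools

We write $|\cdot|$ for volume, $B(x,r)$ for a closed Euclidean ball, and $B_r=B(0,r)$. Boxes and cubes are axis-parallel unless called *oriented*. Diameters are measured in $\ell^\infty$. For a finite set $C$, let
$$h_C(x)=\prod_{y\in C}(1-g(x-y)).$$
This is the probability that a new vertex at $x$ has no neighbour in $C$. We use the following standard facts.

**(T1)** The multivariate Mecke formula holds for $G$, and so does the Harris–FKG inequality for events that are monotone in the graph (see [P2, §2.1]). By ergodicity, an infinite component exists almost surely above $\lambda_c$.

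**(T2)** If $X$ is Poisson and $t\ge8\,\mathbb EX$, then $\mathbb P(X\ge t)\le e^{-t}$.

**(T3)** ([LSS] combined with [DP, Theorem 1.1].) For each $\gamma>0$ there are $q,c>0$ such that the following holds for large $k$. Suppose each site of $\{1,\dots,k\}^d$ is good with probability at least $1-q$, independently of the family of sites at $\ell^\infty$-distance at least $3$. Then, with probability at least $1-e^{-ck^{d-1}}$, there is a connected set of at least $(1-\gamma)k^d$ good sites.

**(T4)** (See [AFP].) Let $\operatorname{Per}(E;\Omega)$ be the perimeter of $E$ in the open set $\Omega$. We use the coarea formula, the Vitali–Besicovitch covering theorem, and the following.

* In a box $\Omega$, the sets with $\operatorname{Per}(E;\Omega)\le M$ form a compact subset of $L^1(\Omega)$.
* If $E$ fills at most half of the box $\Omega$, then $|E\cap\Omega|^{(d-1)/d}\le C_\Omega\operatorname{Per}(E;\Omega)$.
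* At almost every $x$ for the perimeter measure, as $s\to0$ the set $(E-x)/s$ converges locally in $L^1$ to a half-space, and $s^{1-d}\operatorname{Per}(E;B(x,s))$ converges to the volume of the unit $(d-1)$-ball.

A *$j$-corner*, for $0\le j\le d$, is an isometric copy $H$ of $(0,\infty)^j\times\mathbb R^{d-j}$. Reflecting in its walls and applying the isoperimetric inequality gives, for bounded $E\subset H$,
$$\operatorname{Per}(E;H)\ge2^{-j/d}\,d\omega\,(|E|/\omega)^{(d-1)/d}.\tag{1}$$

**(T5)** (A consequence of the quantitative isoperimetric inequality [FMP].) For every $\alpha'>0$ there is $\beta>0$ such that each bounded $E$ with $|E|\ge(1-\beta)\omega$ and $\operatorname{Per}(E;\mathbb R^d)\le(1+2\beta)d\omega$ satisfies $|E\setminus B(x,1)|\le\alpha'$ for some $x$.

## 3. Connectivity inside boxes

**Lemma 1.** *Given $R\ge2$ and $a,\delta>0$, there is $q>0$ with the following property. Let $Q$ be a cube of side $R$, and let $X\subset Q$ have at most two points. With probability at least $q$, the graph $G_a^X[Q]$ is connected, its vertex set $V$ meets $B(x,1)$ for every $x\in Q$, and $\lambda\int_Qh_V\le\delta$.*

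*Proof.* For $x\in Q$, the cube contains an orthant of $B(x,1)$. Hence $\int_Qg(y-x)^k\,dy\ge2^{-d}\int g^k$ for $k=1,2$. By continuity of translations in $L^2$, there are $c,r_0>0$ such that
$$\int_Qg(y-x)g(y-x')\,dy\ge c\qquad\text{whenever }x,x'\in Q,\ \|x-x'\|\le r_0.$$

First take an intensity $\mu\to\infty$. The expected number of pairs of vertices within distance $r_0$ with no common neighbour is at most $(\mu R^d+2)^2e^{-c\mu}$. Every cell of a fixed fine grid is occupied with probability tending to one. Also $\mathbb E\int_Qh_V\le R^d\exp(-\mu2^{-d}\int g)$. So for some $\mu$ the event has probability at least $1/2$, uniformly in $X$.

The law at intensity $\mu$ has a square-integrable density with respect to the law at intensity $a$, and this density does not depend on $X$. The Cauchy–Schwarz inequality completes the proof. ∎

**Proposition 2.** *For every $\lambda>\lambda_c$ there is $c>0$ such that, for large $K$, every box $D$ with sides in $[\sqrt K,9K]$ satisfies*
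$$\mathbb P(u\leftrightarrow v\text{ in }G^{u,v}[D])\ge c\qquad\text{for all }u,v\in D.$$

*Proof.* Fix $\lambda_0\in(\lambda_c,\lambda)$ and $a\in(0,\lambda_0]$ with $\lambda_0+(4d5^d+2)a\le\lambda$. Fix $p<1$ such that $\sum_{k\ge1}2(2k+1)^2(22(1-p))^k\le1/4$. Fix $\delta>0$ with $(2\delta)^{a/\lambda_0}\le(1-p)/2$. We choose $m\ge1$ and then $s\gg m$ below, both independently of $K$.

*Step 1: steering.* Let $\nu_1,\dots,\nu_I$ be a $1/20$-net of the unit sphere. Choose $m$ so that $B_m$ meets an infinite component of $G_{\lambda_0}$ with probability at least $1-\delta^I$.

Let $t\in[3s/4,5s/4]$, with $s$ large. An infinite path from $B_m$ first leaves $B_t$ at a vertex of one of the balls $B(t\nu_i,s/8)$. The corresponding $I$ connection events in $B_{t+1}$ are increasing, and they have equal probability by isotropy. So FKG gives, whenever $\|x-z'\|=t$,
$$\mathbb P\big(B(x,m)\leftrightarrow B(z',s/8)\text{ in }G_{\lambda_0}[B(x,t+1)]\big)\ge1-\delta.\tag{2}$$

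*Step 2: exploration.* Give the vertices of $G[D]$ independent uniform labels in $[0,\lambda]$. We maintain a function $\mu:D\to[\lambda_0,\lambda]$, initially equal to $\lambda_0$. A vertex $x$ is *active* if its label is at most $\mu(x)$. We reveal the component $C$ of $u$ in the graph on $u$ and the active vertices. To *sprinkle* in a region, chosen from the information revealed so far, means to increase $\mu$ by $a$ there and then update $C$.

Conditionally on the history:

* the active vertices outside $C$ form a Poisson process of intensity $\mu h_C$;
* the inactive vertices form an independent Poisson process with their original labelled intensity;
* all pairs not consisting of a vertex of $C$ and an active vertex are joined independently with their original probabilities.

To see this, reveal the neighbours of one vertex of $C$ at a time. Each such step is an independent thinning of the unrevealed active vertices. This is the usual sequential construction [P2, §2.1].

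Let $R_z=z+[-2s,2s]^d$ and $\mathbb B=\{z\in s\mathbb Z^d:R_z\subset D\}$. Call $z\in\mathbb B$ *reached* if some $x\in C\cap B(z,s/4)$ satisfies $\lambda\int_{B(x,m)}h_C\le\delta$. This property persists as $C$ grows.

*Step 3: one move.* Suppose $z$ is reached, with witness $x$, and let $z'\in\mathbb B$ be a neighbour of $z$. We claim that after two sprinklings in $R_z$, the site $z'$ is reached with conditional probability at least $p$.

Let $T=B(z',s/8)$. Thin the active vertices in $R_z\setminus C$ to a Poisson process $\xi$ of intensity $\lambda_0h_C$. For $b>0$, let $\zeta_b$ be an independent Poisson process on $R_z$ of intensity $b(1-h_C)$, with edges added as usual. Let $f(b)$ be the probability that no vertex of $\zeta_b$ lies in $T$ or is joined to $T$ by a path whose other vertices belong to $\xi$.

Conditioning on the graph on $\xi$ shows that $f(b)=\mathbb Ee^{-bZ}$ for a random variable $Z\ge0$ that does not depend on $b$. By Jensen's inequality, $f(a)\le f(\lambda_0)^{a/\lambda_0}$.

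The graph on $\xi\cup\zeta_{\lambda_0}$ has the law of $G_{\lambda_0}[R_z]$. With probability at least $1-2\delta$, it contains a path as in (2) and $\xi$ misses $B(x,m)$. The path then starts in $\zeta_{\lambda_0}$. Considering its last vertex in $\zeta_{\lambda_0}$ gives $f(\lambda_0)\le2\delta$.

The neighbours of $C$ activated by the first sprinkling have the law of $\zeta_a$. So after that sprinkling, $C$ meets $T$ with probability at least $1-(1-p)/2$.

In that case $C$ contains a path from $T$ to the complement of $B(z',s/4)$. Along it we can choose vertices $y_1,\dots,y_M\in B(z',s/4)$ whose cubes $y_i+[-m,m]^d$ are disjoint and contained in $R_z$, where $M\to\infty$ as $s\to\infty$. In each cube, apply Lemma 1 to $y_i$ and the points of the second sprinkling. The trials are independent, and one success makes $z'$ reached. Choosing $s$ so that $(1-q)^M\le(1-p)/2$ proves the claim.

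*Step 4: conclusion.* There are a site $z_u\in\mathbb B$ and a cube $Q_u\subset D$ of side $4s$ that contains $u$ and $z_u+[-s,s]^d$. Define $z_v,Q_v$ in the same way. Sprinkle in $Q_u$. By Lemma 1, $z_u$ is reached with probability bounded below. If it is, declare it open.

As long as an undeclared site has an open neighbour, make the move of Step 3 towards it. Declare the site open if it is then reached, and closed otherwise. The open sites stochastically dominate the cluster of $z_u$ in Bernoulli site percolation on $\mathbb B$ with parameter $p$.

If $z_v$ is open, sprinkle in $Q_v$. By Lemma 1, this joins $v$ to $C$ with probability bounded below. No point is sprinkled more than $4d5^d+2$ times, so $\mu\le\lambda$ throughout.

It remains to bound the site percolation probability. Consider a two-dimensional coordinate section of $\mathbb B$. Its sides have between $\sqrt K/(2s)$ and $9K$ sites. If two of its sites are not joined, planar duality gives a $*$-connected set of closed sites that meets every path between them. Let $k$ be its size. If $k<\sqrt K/(2s)$, the complement of its bounding rectangle is connected, so that rectangle contains one of the two sites. At most $22^k$ $*$-connected sets of size $k$ contain a given site. The failure probability is therefore at most
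$$\frac14+(9K)^2\sum_{k\ge\sqrt K/(2s)}(22(1-p))^k\le\frac12 .$$
Changing one coordinate at a time and using FKG, we find that $z_u$ and $z_v$ are joined with probability at least $2^{-d}$. ∎

Call a box $D$ *$K$-regular* if $G[D]$ has exactly one component of diameter at least $K/2$.

**Proposition 3.** *There is $c>0$ such that, for large $K$, every box $D$ with sides in $[K,9K]$ is $K$-regular with probability at least $1-e^{-c\sqrt K}$.*

*Proof.* Let $S$ be a slab of $D$ of thickness $\sqrt K$. Suppose its vertices receive marks, independently of each other and of the edges in $S$. A vertex at $y$ receives mark $i\in\{1,2\}$ with probability $f_i(y)$, where $\lambda\int_Sf_i\ge1/2$. Then
$$\mathbb P(\text{some component of }G[S]\text{ contains both marks})\ge c_1\tag{3}$$
for a constant $c_1\in(0,1/2]$. Indeed, split the vertices into independent processes of intensities $a$, $a$ and $\lambda-2a>\lambda_c$. With probability at least $(1-e^{-a/(2\lambda)})^2$, the first contains mark $1$ and the second contains mark $2$. Now apply Proposition 2 to the third.

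For large $K$, "lying within distance $1$ of a given face of $S$" is an admissible mark. Applying (3) to opposite faces in $\lfloor\sqrt K\rfloor$ disjoint slabs shows that a component of diameter at least $K/2$ exists, except with probability $(1-c_1)^{\lfloor\sqrt K\rfloor}$.

For uniqueness, we show that each of the following events has probability at most $(1-c_1)^{\lfloor\sqrt K/2\rfloor}$.

1. Given $x\in D$, a coordinate $i$, and a face $F$ of $D$ parallel to $e_i$: the component of $x$ in $G^x[D]$ reaches $\{y_i\ge x_i+K/2\}$ but does not come within distance $1$ of $F$.
2. Given $x,x'$ within distance $1$ of the bottom face of $D$: their components in $G^{x,x'}[D]$ are distinct, and both come within distance $1$ of the top face.

For the first event, put $t_k=x_i+k\sqrt K$ and $S_k=D\cap\{t_{k-1}<y_i\le t_k\}$ for $1\le k\le\sqrt K/2$. Let $C_k$ be the component of $x$ in $G^x[D\cap\{y_i\le t_k\}]$. The event requires, for every $k$, that $C_k$ meet $S_k$ and stay at distance more than $1$ from $F$.

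Condition on the graph below level $t_{k-1}$, and put $f_1=1-h_{C_{k-1}}$. If $\lambda\int_{S_k}f_1<1/2$, then $C_k$ meets $S_k$ with probability at most $1/2$. Otherwise apply (3) with the marks "adjacent to $C_{k-1}$" and "within distance $1$ of $F$". In both cases, the $k$th requirement has conditional probability at most $1-c_1$.

For the second event, use horizontal slabs starting at height $1$, and follow both components. At each step they must remain distinct and both meet the next slab. If either has fewer than $1/2$ expected neighbours there, this has conditional probability at most $1/2$. Otherwise (3) merges them with probability at least $c_1$.

By the Mecke formula, except with probability $e^{-c\sqrt K}$, no vertex or pair of vertices of $G[D]$ behaves as in 1 or 2. A component of extent at least $K/2$ in direction $i$ then comes within distance $1$ of all faces parallel to $e_i$. It thus has extent at least $K/2$ in another direction as well, and so comes within distance $1$ of every face. By 2, there is at most one such component. ∎

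## 4. The giant component and positivity of $\tau$

Let $D$ be a box with sides in $[N,2N]$, where $N\ge2K$. Divide each side into $\lfloor N/K\rfloor$ equal parts. This gives congruent *$K$-blocks* with sides in $[K,3K]$. For a block $A$, let $A^*$ be the union of $A$ and the blocks of $D$ that touch it.

Call $A$ *good* if $A$ and $A^*$ are both $K$-regular. In that case, let $\Gamma_A$ be the component of $G[A]$ of diameter at least $K/2$. Regularity of $A^*$ gives two facts.

**(B1)** If $A$ and $A'$ are touching good blocks, then $\Gamma_A$ and $\Gamma_{A'}$ are connected in $G[D]$.

**(B2)** If $A$ is good and a vertex $x\in A$ belongs to a component of $G[D]$ of diameter at least $K$, then that component contains $\Gamma_A$.

For (B2), follow a path from $x$ until it first reaches $\ell^\infty$-distance $K/2$. This part of the path lies in $A^*$.

Call a vertex *$t$-long* if its component in $G$ has diameter at least $t$. This is determined by the graph within $\ell^\infty$-distance $t+1$ of the vertex. By the Mecke formula, the intensity of $t$-long vertices decreases to $\rho$ as $t\to\infty$.

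**Proposition 4.** *For $0<\varepsilon\le\rho/4$ there is $c>0$ such that, for large $N$ and every box $D$ with sides in $[N,2N]$, the following hold with probability at least $1-e^{-cN^{d-1}}$.*

1. *$\big|L_1(G[D])-\rho|D|\big|\le\varepsilon|D|$ and $L_2(G[D])\le\varepsilon|D|$.*
2. *At most $(\rho+\varepsilon)|D|$ vertices of $D$ are $N$-long.*
3. *The largest component of $G[D]$ meets the top and bottom quarters of $D$.*

*Proof.* Put $\gamma=\min\{1/10,\varepsilon/(32\lambda)\}$, and fix a large constant $K$. The following three events hold with the required probability.

* There is a connected set $\mathcal A$ of good $K$-blocks that omits at most a fraction $\gamma$ of the blocks. This follows from Proposition 3 and (T3).
* The number of $K$-long vertices in $D$ is within $\varepsilon|D|/2$ of $\rho|D|$. The counts in the blocks are dominated by Poisson variables of bounded mean, and they split into boundedly many independent families. So Chernoff's bound applies.
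* Every union of at most a fraction $2\gamma$ of the blocks contains at most $\varepsilon|D|/2$ vertices. By (T2), this fails with probability at most $2^{|D|/K^d}e^{-\varepsilon|D|/2}$.

By (B1), the sets $\Gamma_A$ for $A\in\mathcal A$ lie in one component $\Gamma$ of $G[D]$. It meets the top and bottom quarters, so its vertices are $K$-long.

By (B2), $\Gamma$ contains every $K$-long vertex in the blocks of $\mathcal A$ at distance more than $K+1$ from $\partial D$. Hence it contains all but $\varepsilon|D|/2$ of the $K$-long vertices. Any other component either consists of $K$-long vertices or meets at most $2^d$ blocks. In both cases it has at most $\varepsilon|D|/2$ vertices. All three assertions follow. ∎

Proposition 4 and the Borel–Cantelli lemma prove **part (e)**. They also show that, almost surely, the largest component of $G_n$ has diameter at least $n^{1/d}/2$ for all large $n$.

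Assertion 3 gives $\phi(\ell,\ell/4)\ge c\ell^{d-1}$, so $\tau>0$. An empty layer of thickness $1$ prevents all crossings, so $\tau\le\lambda$.

Call two cubes of side $K$ with a common face *linked* if their largest components are connected in the graph on their union. Apply assertion 1 with $\varepsilon=\rho/4$ to both cubes and to their union. This gives a constant $c_0>0$ such that, for large $K$,
$$\mathbb P(\text{the cubes are not linked})\le e^{-c_0K^{d-1}}.\tag{4}$$

## 5. Constructing a large finite component

**Proposition 5.** *Let $\varepsilon>0$, and let $r$ be large.*

1. *With probability at least $e^{-(1+\varepsilon)\sigma r^{d-1}}$, the graph $G[B_{3r}]$ has a component contained in $B_{2r}$ with at least $\rho\omega r^d$ vertices.*
2. *With probability at least $e^{-(1+\varepsilon)\sigma r^{d-1}/2}$, the graph $G[B_{3r}\cap\{x_1\le0\}]$ has a component contained in $B_{2r}$ with at least $\rho\omega r^d/2$ vertices.*

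*Proof.* Fix a small $\delta>0$, and put $R=(1+\delta)r$. Let $\mathcal S$ be the event that no path in $G[B_{3r}\setminus B_R]$ joins $B_{R+1}$ to the complement of $B_{2r}$. On $\mathcal S$, every component that meets $B_R$ is contained in $B_{2r}$. We first bound $\mathbb P(\mathcal S)$ from below.

Choose a convex polytope $P$ with $B_{1+2\delta}\subset P\subset B_{1+3\delta}$. Its surface area is at most $d\omega(1+3\delta)^{d-1}$. Choose $\eta$ small and then a fixed large $\ell$, with $\eta\ell\ge2$, such that:

* $\phi(\ell,\eta\ell)\le(\tau+\delta)\ell^{d-1}$;
* the $1$-neighbourhood of the lateral faces of an $(\ell,\eta\ell)$-plate has volume at most $\delta\ell^{d-1}/\lambda$.

Tile the hyperplane of each facet of $rP$ by $(d-1)$-cubes of side $\ell$. Keep the tiles that lie in the facet at distance at least $t_0$ from its relative boundary. Make each kept tile the mid-section of an $(\ell,\eta\ell)$-plate. For a suitable $t_0$ independent of $r$, plates from different facets are disjoint and each plate meets $\partial(rP)$ only in its tile.

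Let $Z$ be the union of all lateral faces and the untiled part of $\partial(rP)$. The $1$-neighbourhood of the untiled part has volume $O(r^{d-2})$. Consider the event that no plate is crossed and no vertex lies within distance $1$ of $Z$. All these conditions are decreasing. By FKG, the event has probability at least
$$\exp\big(-(\tau+2\delta)\,d\omega(1+3\delta)^{d-1}r^{d-1}-O(r^{d-2})\big).$$

This event implies $\mathcal S$. Suppose a path violates $\mathcal S$, and view it as a polygonal curve. The curve avoids $Z$. Let $F$ be the closure of the part of $rP$ outside the plates. The curve starts in $F$, and its last point in $F$ lies on the inner base of a plate. It then enters that plate and can leave only through the outer base. This produces a crossing, which is a contradiction. Hence, for $\delta$ small,
$$\mathbb P(\mathcal S)\ge e^{-(1+\varepsilon/2)\sigma r^{d-1}}.$$

Define $\mathcal S^-$ and $\mathcal S^+$ in the same way, using only vertices in $\{x_1\le0\}$ and in $\{x_1>0\}$ respectively. These events are independent, have equal probability, and contain $\mathcal S$. So $\mathbb P(\mathcal S^-)\ge\mathbb P(\mathcal S)^{1/2}$.

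Finally, choose a finite face-connected union of grid cubes in $B_{1+\delta}$ with volume greater than $\omega$, and dilate it by $r$. By Proposition 4 and (4), with probability tending to one, $G[B_R]$ has a component with at least $\rho\omega r^d$ vertices. This event is independent of $\mathcal S$, which proves 1. The same argument in the half-ball, with $\mathcal S^-$, proves 2. ∎

## 6. The matching upper bound

We show that a large isolated component forces many disjoint plates to be almost uncrossed.

An *oriented cube* is a set $Q=z+O[-\ell/2,\ell/2]^d$, together with the orthogonal matrix $O$. The *height* of $x\in Q$ is $\langle x-z,Oe_d\rangle$. Let $Q^-$ be the part of $Q$ of negative height. A set $U$ is *$\delta$-flat* in $Q$ if
$$|(U\cap Q)\,\triangle\,Q^-|<\delta\ell^d.$$

### 6.1 A geometric lemma

The next lemma assumes no bound on the diameter of $U$. This matters because a component may consist of distant pieces joined by thin filaments.

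**Lemma 6.** *Given $M,\varepsilon,\delta>0$, there are $J\in\mathbb N$ and a finite set $\mathcal O$ of orthogonal matrices with the following property. Let $H$ be a corner with axis-parallel walls, and let $U\subset H$ be bounded with $\operatorname{Per}(U;H)\le M$. Then there are a bounded set $E\subset H$ and at most $J$ disjoint oriented cubes in $H$ such that:*

* *the cubes have orientations in $\mathcal O$ and sides $\ell_i\in[1/J,J]$;*
* *$U$ is $\delta$-flat in each cube;*
* *$|E\triangle U|\le\varepsilon$ and $\sum_i\ell_i^{d-1}\ge\operatorname{Per}(E;H)-\varepsilon$.*

*Proof.* First let $F$ be a single set of finite perimeter in an open box $\Omega$, and let $\varepsilon'>0$. We claim that $F$ is $\delta$-flat in finitely many disjoint oriented cubes in $\Omega$ whose sides satisfy
$$\sum_i\ell_i^{d-1}\ge\operatorname{Per}(F;\Omega)-\varepsilon'.\tag{5}$$

Fix finitely many disjoint cubes in the unit ball whose mid-sections lie in the equatorial disc and cover all but a small fraction $\varepsilon''$ of it. By (T4), for almost every $x$ for the perimeter measure and all small $s$, a scaled and rotated copy of this family in $B(x,s)$ has two properties. The set $F$ is $\delta$-flat in each of its cubes, and the total mid-section area is at least $(1-2\varepsilon'')\operatorname{Per}(F;B(x,s))$. By the Vitali–Besicovitch theorem, finitely many disjoint such balls carry nearly all the perimeter. This proves (5).

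Now we may assume that $H=(0,\infty)^j\times\mathbb R^{d-j}$. By (1), $|U|\le V$ for a constant $V=V(M)$. Fix an integer $R\ge8dV/\varepsilon$. For $s\in\{0,\dots,R-1\}$, put
$$\Sigma_s=\bigcup_{i=1}^d\{x_i\in s+R\mathbb Z\},\qquad N_s=\{x:\operatorname{dist}(x,\Sigma_s)<1\}.$$
Each point lies in at most $2d$ of the sets $N_s$. So we can choose $s$ with $|U\cap N_s|\le\varepsilon/4$.

The components of $H\setminus\Sigma_s$, called *cells*, are boxes with integer sides at most $R$. There are finitely many possible shapes. Call a cell $\Omega$ *heavy* if $|U\cap\Omega|\ge\gamma$, where $\gamma\le1/2$. By the relative isoperimetric inequality in (T4), the other cells together contain volume at most $C_R\gamma^{1/d}M$ of $U$. Choose $\gamma$ so that this is at most $\varepsilon/4$. There are at most $V/\gamma$ heavy cells. Put $\varepsilon'=\varepsilon\gamma/(4V)$.

For each shape $\Omega$ and each $F\subset\Omega$ with $\operatorname{Per}(F;\Omega)\le M$, fix cubes satisfying (5). The sets $F'$ that satisfy $|F'\triangle F|<\varepsilon'$ and are $\delta$-flat in all these cubes form an open neighbourhood of $F$ in $L^1(\Omega)$. By compactness, finitely many of these neighbourhoods cover all sets of perimeter at most $M$.

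For each heavy cell $\Omega$, choose $F_\Omega$ from this finite list so that its neighbourhood contains $U\cap\Omega$, and take the associated cubes. Since the list is finite and the number of heavy cells is bounded, suitable $J$ and $\mathcal O$ exist.

It remains to construct $E$. The set $F=\bigcup_\Omega F_\Omega$ satisfies $|F\triangle U|\le\varepsilon/2$ and $|F\cap N_s|\le\varepsilon/2$. Let $\psi=\min\{1,\operatorname{dist}(\cdot,\Sigma_s)\}$. Since $\psi$ vanishes on $\Sigma_s$, the total variation of $\psi\mathbf 1_F$ in $H$ is at most
$$\sum_\Omega\operatorname{Per}(F_\Omega;\Omega)+|F\cap N_s|\le\sum_i\ell_i^{d-1}+\varepsilon.$$
By the coarea formula, some level set $E=\{\psi\mathbf 1_F>t\}$ with $0<t<1$ has perimeter in $H$ at most this quantity. Also $|E\triangle U|\le|F\triangle U|+|F\cap N_s|\le\varepsilon$. ∎

### 6.2 Nearly cut cubes

The *layers* of an oriented cube $Q$ of side $\ell$ are its subsets of height in $[k,k+1)$, for $k\in\mathbb Z$. Its *$\eta$-plate* is the subset of height in $[-\eta\ell,\eta\ell]$. Call $Q$ *$(\eta,\gamma)$-cut* if some set of at most $\gamma\ell^{d-1}$ vertices, contained in the union of two layers, meets every crossing of the $\eta$-plate. This event depends only on $G[Q]$.

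**Lemma 7.** *For every $\varepsilon\in(0,1)$ there are $\eta\in(0,1/4]$ and $\gamma\in(0,2\lambda]$ such that, for large $\ell$,*
$$\mathbb P(Q\text{ is }(\eta,\gamma)\text{-cut})\le e^{-(1-\varepsilon)\tau\ell^{d-1}}.$$

*Proof.* Choose $\eta$ so that $\phi(\ell,\eta\ell)\ge(1-\varepsilon/2)\tau\ell^{d-1}$ for all large $\ell$. Fix two layers. By the Mecke formula, the expected number of $k$-sets of vertices in them whose deletion leaves no crossing is at most
$$\frac{(2\lambda\ell^{d-1})^k}{k!}\,e^{-\phi(\ell,\eta\ell)}.$$
Sum over $k\le\gamma\ell^{d-1}$ and over the pairs of layers. The probability in question is at most
$$(\ell+2)^2\,(2e\lambda/\gamma)^{\gamma\ell^{d-1}}\,e^{-\phi(\ell,\eta\ell)}.$$
Now take $\gamma$ small. ∎

### 6.3 Droplets

Given a large $r$, put $w=r^{4d}$. A *window* is a cube $W$ of side $w$. A *droplet* in $W$ is a component $C$ of $G[W]$ with
$$\#C\ge\rho\omega r^d\qquad\text{and}\qquad\operatorname{diam}C\le w/2.$$
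Its *type* is the number $j$ of faces of $W$ within distance $r^2$ of $C$. No two of these faces are opposite. The droplet is *$\alpha$-round* if some ball of radius $r$ contains all but $\alpha r^d$ of its vertices.

**Proposition 8.** *For every $\alpha>0$ there is $\beta>0$ with the following property. Fix $\varepsilon\in(0,1)$ and $b>0$. For all large $r$ there are random variables $Y_z$, $z\in\mathbb Z^d$, and events $\mathcal E_W$, one for each window, such that*
$$\mathbb P(\mathcal E_W^c)\le e^{-br^{d-1}},\qquad \mathbb P(Y_z\ge t)\le r^{O(1)}e^{-(1-\varepsilon)t\sigma r^{d-1}}\quad(t>0),\tag{6}$$
*uniformly in $W$, $z$ and $t$. On $\mathcal E_W$, for every $z\in W\cap\mathbb Z^d$:*

1. *if $W$ has a droplet of type $j$, then $Y_z\ge(1-\varepsilon)2^{-j/d}$;*
2. *if $W$ has a droplet of type $0$ that is not $\alpha$-round, then $Y_z\ge1+\beta$.*

The variables $Y_z$ do not depend on the window. This will be essential for part (b).

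*Proof.* Take $\beta$ from (T5) with $\alpha'=\alpha/(20\lambda)$. Take $\eta,\gamma$ from Lemma 7, and put $\delta=\gamma\eta/(36\lambda)<1/2$. Fix $\varepsilon_1\le\min\{\alpha',\rho/4\}$, sufficiently small in terms of $\varepsilon$ and $\beta$.

*Step 1: the event $\mathcal E_W$.* Partition $W$ into cubic blocks of side
$$K=w/\lfloor wr^{-1/(2d)}\rfloor\sim r^{1/(2d)}.$$
Call a block $A$ *fine* if it is good and satisfies the conclusions of Proposition 4 with $N=K$ and $\varepsilon_1$. In a fine block, the largest component is $\Gamma_A$. A block fails to be fine with probability at most $e^{-c\sqrt K}$.

Let $\mathcal E_W$ be the event that:

* **(E1)** at most $r^{d-1}$ blocks are not fine;
* **(E2)** at most $M(r/K)^{d-1}$ pairs of face-adjacent blocks are not linked;
* **(E3)** every union $V$ of blocks contains at most $8\lambda|V|+r^{d-1/2}$ vertices.

The events counted in (E1) split into $\chi=\chi(d)$ families, each consisting of at most $dw^d$ independent events. The same is true for (E2). If each event has probability at most $q$, and $dw^d\le q^{-1/2}$, then the probability that at least $t$ of them occur is at most $\chi q^{t/(2\chi)}$.

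So (E1) fails with probability at most $\chi\exp(-c\sqrt K\,r^{d-1}/(2\chi))$. By (4), (E2) fails with probability at most $\chi\exp(-c_0Mr^{d-1}/(2\chi))$. By (T2), (E3) fails with probability at most
$$\sum_{k\ge1}\big(w^de^{-8\lambda K^d}\big)^k\,e^{-r^{d-1/2}}\le e^{-r^{d-1/2}}.$$
Taking $M=4\chi b/c_0$ gives the first bound in (6).

*Step 2: the variables $Y_z$.* Take $J$ and $\mathcal O$ from Lemma 6 with parameters $M,\varepsilon_1,\delta$. Consider families of at most $J$ disjoint oriented cubes with orientations in $\mathcal O$, centres in $\mathbb Z^d\cap(z+[-w,w]^d)$, and integer sides $\ell_i\in[r/(2J),Jr]$. Define
$$Y_z=\max\ \frac{\sum_i\ell_i^{d-1}}{d\omega r^{d-1}},$$
where the maximum is over the families in which every cube is $(\eta,\gamma)$-cut. There are $r^{O(1)}$ families, and the graphs in disjoint cubes are independent. So Lemma 7 gives the second bound in (6).

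*Step 3: from a droplet to a set of bounded perimeter.* The rest of the proof is deterministic. Assume $\mathcal E_W$, and let $C$ be a droplet of type $j$. Let $U$ be the union of the blocks whose largest component is nonempty and contained in $C$.

Call a vertex *spread* if its component in $G[W]$ has diameter at least $K$. By (E3), the vertices of $C$ are spread. By (B2),
$$\text{a spread vertex in a fine block }A\text{ belongs to }C\iff A\subset U.\tag{7}$$
By (E1) and (E3), the blocks that are not fine contain $o(r^d)$ vertices in total. Spread vertices are $K$-long, so
$$\rho\omega r^d\le\#C\le(\rho+\varepsilon_1)|U|+o(r^d).\tag{8}$$

Let $H$ be the $j$-corner that contains the interior of $W$ and whose walls extend the $j$ faces near $C$. Every block of $U$ meets $C$, so $U$ stays at distance at least $r^2-K$ from the other faces of $W$. A block in $U$ and a face-adjacent block outside $U$ cannot be linked. Hence (E2) gives $\operatorname{Per}(U;H)\le Mr^{d-1}$.

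Apply Lemma 6 to $U/r$ in $H/r$, obtaining a set $E$ and a family of cubes. Dilate the cubes by $r$. They lie in $H$, meet $U$, and have sides at most $Jr$, so they lie in $W$.

Replace each cube by a subcube with the same orientation, an integer centre, and an integer side smaller by $O(1)$. The new cubes $Q_i$, of sides $\ell_i$, form one of the families in Step 2 for every $z\in W\cap\mathbb Z^d$. They satisfy
$$|(U\cap Q_i)\triangle Q_i^-|\le(\delta+o(1))\ell_i^d,\qquad r^{1-d}\sum_i\ell_i^{d-1}\ge\operatorname{Per}(E;H/r)-2\varepsilon_1.\tag{9}$$

*Step 4: each of these cubes is $(\eta,\gamma)$-cut.* Let $Q$ be one of them, with side $\ell$. Call a spread vertex of $Q$ *misplaced* if it is in $C$ and has positive height, or is outside $C$ and has negative height. By (7), every misplaced vertex lies in a block of one of three kinds:

* a block that is not fine;
* a block that meets $\partial Q$ or the mid-section of $Q$;
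* a block contained, up to a null set, in $(U\cap Q)\triangle Q^-$.

The first two kinds have total volume $o(r^d)$. By (9) and (E3), there are at most $9\lambda\delta\ell^d$ misplaced vertices.

There are at least $\eta\ell/2$ layers with index $1\le k\le\eta\ell-2$. One of them contains at most $18\lambda\delta\ell^{d-1}/\eta=\gamma\ell^{d-1}/2$ misplaced vertices. The same holds for the indices $-\eta\ell+2\le k\le-1$.

Edges have length at most $1$, so every crossing of the $\eta$-plate has a vertex in both chosen layers. All vertices of the crossing are spread, and the crossing is either contained in $C$ or disjoint from $C$. In the first case it has a misplaced vertex in the upper layer. In the second case it has one in the lower layer. So $Q$ is $(\eta,\gamma)$-cut.

*Step 5: isoperimetry.* By Step 4, (8) and (9),
$$d\omega\,Y_z\ge\operatorname{Per}(E;H/r)-2\varepsilon_1,\qquad |E|\ge\frac{\rho\omega}{\rho+\varepsilon_1}-2\varepsilon_1.$$
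For small $\varepsilon_1$, assertion 1 follows from (1).

Suppose now that $j=0$ and $Y_z<1+\beta$. For small $\varepsilon_1$, (T5) applies to $E$. So some ball $B$ of radius $r$ satisfies $|U\setminus B|\le2\alpha'r^d$. The blocks of $U$ that are not contained in $B$ have total volume at most $(2\alpha'+o(1))r^d$. By (7), (E1) and (E3),
$$\#(C\setminus B)\le(16\lambda\alpha'+o(1))r^d\le\alpha r^d.$$
Thus $C$ is $\alpha$-round, which proves assertion 2. ∎

## 7. Proof of parts (a)–(d)

### Lower bounds on $L_2$

Fix $\varepsilon\in(0,1)$, and define $r$ by $\sigma r^{d-1}=(1-\varepsilon)\log n$. The cube $\Lambda_n$ contains $n^{1-o(1)}$ disjoint balls of radius $3r$. In each of them, independently, the event of Proposition 5(1) has probability at least $n^{-1+\varepsilon^2}$. All of them fail with probability at most $\exp(-n^{\varepsilon^2-o(1)})$, which is summable.

A successful ball contains a component of $G_n$ with at least $\rho\omega r^d$ vertices and diameter $O(r)$. By Section 4, almost surely for large $n$ this is not the largest component. Letting $\varepsilon\to0$, we obtain
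$$\liminf_n\frac{L_2(G_n)}{(\log n)^{d/(d-1)}}\ge\kappa\qquad\text{almost surely}.\tag{10}$$

Next put $N=2^{id}$, and define $r$ by $\sigma r^{d-1}=2(1-\varepsilon)\log N$. For each multiple $m$ of $\lceil7r\rceil$ in $[2^i,2^{i+1})$, place $2^{i(d-1)-o(i)}$ disjoint half-balls of radius $3r$ in $[0,m]^d$, with their flat sides on the face $\{x_1=m\}$. This gives $N^{1-o(1)}$ disjoint half-balls in total.

By Proposition 5(2) and the Borel–Cantelli lemma, almost surely one of them succeeds for every large $i$. For the corresponding $n=m^d\in[N,2^dN]$,
$$L_2(G_n)\ge\tfrac12\rho\omega r^d=2^{1/(d-1)}\kappa\,\big((1-\varepsilon)\log N\big)^{d/(d-1)}.$$
So the upper limit in (b) is at least $2^{1/(d-1)}\kappa$.

### Reduction to droplets

Fix $a,\alpha>0$ and $\varepsilon\in(0,1)$. For a large integer $N$, define $r$ by $\sigma r^{d-1}=a\log N$, so that
$$\rho\omega r^d=\kappa\,(a\log N)^{d/(d-1)}.$$
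Apply Proposition 8 with $b=4\sigma/a$.

Let $\mathcal W_n$ be the set of windows $\prod_i[t_i,t_i+w]\subset\Lambda_n$ in which each $t_i$ is an integer or equals $n^{1/d}-w$. There are at most $n$ of them. Let $\mathcal G_N$ be the event that, for every $n\in[N,2N]$:

* all $(w/10)$-blocks of $\Lambda_n$ are good;
* the largest component of $G_n$ has diameter at least $n^{1/d}/2$;
* $\mathcal E_W$ holds for all $W\in\mathcal W_n$.

Since $\sqrt w\ge(\log N)^2$, Propositions 3, 4 and 8 give $\mathbb P(\mathcal G_N^c)=O(N^{-2})$.

Assume $\mathcal G_N$, and let $n\in[N,2N]$. By (B1) and (B2), only one component of $G_n$ has diameter at least $w/10$. So the second-largest component $C$ has diameter less than $w/10$. It therefore lies in some $W\in\mathcal W_n$ such that every face of $W$ within distance $r^2$ of $C$ is contained in $\partial\Lambda_n$.

If $\#C\ge\rho\omega r^d$, then $C$ is a droplet in $W$. If its type is $j$, then $W$ meets a face of $\Lambda_n$ of codimension $j$. Let $Z_{n,j}$ be the set of integer points of $\Lambda_n$ within $\ell^\infty$-distance $w$ of such a face, with $Z_{n,0}=\Lambda_n\cap\mathbb Z^d$. Proposition 8 then gives
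$$Y_z\ge(1-\varepsilon)2^{-j/d}\qquad\text{for some }z\in Z_{n,j}.$$
For a fixed $z$, (6) bounds the probability of this inequality by
$$N^{-(1-\varepsilon)^2a\,2^{-j/d}+o(1)}.\tag{11}$$

Since $w=N^{o(1)}$, we have
$$\#Z_{N,j}\le N^{1-j/d+o(1)},\qquad \#\bigcup_{n=N}^{2N}Z_{n,j}\le N^{1-\max(j-1,0)/d+o(1)}.\tag{12}$$
For the second bound with $j\ge1$, split the range of $n^{1/d}$ into $O(N^{1/d})$ unit intervals. Each interval contributes at most $N^{1-j/d+o(1)}$ points.

We now make three choices of $a$. In each we use that $2^{-x}>1-x$ for $x>0$.

### Proof of (a)

Take $a>1$, and choose $\varepsilon$ with $(1-\varepsilon)^2a>1$. Then $(1-\varepsilon)^2a\,2^{-j/d}>1-j/d$ for $0\le j\le d$. By (11) and the first bound in (12),
$$\mathbb P\big(L_2(G_N)\ge\kappa(a\log N)^{d/(d-1)}\big)\to0.$$
Together with (10), this proves (a).

### Proof of (b)

Part (a) gives almost sure convergence along a subsequence. With (10), this identifies the lower limit.

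For the upper limit, take $a>2^{1/d}$, and choose $\varepsilon$ with $(1-\varepsilon)^2a>2^{1/d}$. Then
$$(1-\varepsilon)^2a\,2^{-j/d}>2^{-(j-1)/d}\ge1-\max(j-1,0)/d\qquad(0\le j\le d).$$
By (11) and the second bound in (12), there is $c>0$ such that, for large $N$,
$$\mathbb P\Big(\max_{N\le n\le2N}L_2(G_n)\ge\kappa(a\log N)^{d/(d-1)}\Big)\le N^{-c}.$$
Apply the Borel–Cantelli lemma along powers of $2$, and let $a\downarrow2^{1/d}$. The upper limit is at most $2^{1/(d-1)}\kappa$, which matches the lower bound proved above.

### Proof of (c)

Given $\alpha$, take $\beta$ from Proposition 8. Choose $a<1$ close to $1$ and $\varepsilon$ small, so that
$$(1-\varepsilon)(1+\beta)a>1,\qquad (1-\varepsilon)^2a\,2^{-j/d}>1-j/d\quad(1\le j\le d).$$

By (10), with probability tending to one, the second-largest component of $G_N$ is a droplet. The second inequality, with (11) and (12), excludes the types $j\ge1$. The first inequality, with (6), shows that with probability tending to one, $Y_z<1+\beta$ for all $z\in Z_{N,0}$.

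The droplet is therefore $\alpha$-round. A ball of radius $r<(\sigma^{-1}\log N)^{1/(d-1)}$ contains all but a fraction $\alpha/(\rho\omega)$ of its vertices. Since $\alpha$ is arbitrary, (c) follows.

### Proof of (d)

Define $r$ by $k=\rho\omega r^d$, so that $\sigma r^{d-1}=(k/\kappa)^{(d-1)/d}$. Let $T_k$ be the number of vertices in $[0,1]^d$ that lie in finite components of size at least $k$. By the Mecke formula,
$$\mathbb ET_k=\lambda\,\mathbb P(k\le\#C_0<\infty).$$
The variable $T_k$ is bounded by a Poisson variable of mean $\lambda$. So for every $p>1$, Hölder's inequality gives
$$\mathbb P(T_k>0)\le\mathbb ET_k\le C_p\,\mathbb P(T_k>0)^{1-1/p}.$$
It suffices to show that $\mathbb P(T_k>0)=e^{-(1+o(1))\sigma r^{d-1}}$.

For the lower bound, cover $B_{2r}$ by $O(r^d)$ unit cubes. Proposition 5(1) and translation invariance give $\mathbb P(T_k>0)\ge cr^{-d}e^{-(1+\varepsilon)\sigma r^{d-1}}$.

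For the upper bound, let $C$ be a finite component of size at least $k$ that meets $[0,1]^d$. If $\operatorname{diam}C<w/10$, then $C$ is a droplet of type $0$ in $[-w/2,w/2]^d$. By Proposition 8 with $b=2\sigma$, the probability that such a component exists is at most
$$e^{-2\sigma r^{d-1}}+r^{O(1)}e^{-(1-\varepsilon)^2\sigma r^{d-1}}.$$

Otherwise, there is a power of two $m\ge2w/5$ with $m/8\le\operatorname{diam}C<m/4$. Then $C$ is a component of $G[D]$, where $D=[-m/2,m/2]^d$. The cube $D$ cannot be both $m$-regular and $(m/9)$-regular, since it would then have no component with diameter in $[m/18,m/2)$. By Proposition 3, summed over $m$, this case has probability at most $e^{-c\sqrt w}=e^{-cr^{2d}}$, which is negligible.

Letting $\varepsilon\to0$ proves (d) and completes the proof of the theorem. ∎

## References

[ACC] K. Alexander, J. T. Chayes, L. Chayes, The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation, *Comm. Math. Phys.* 131 (1990).

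[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[B] T. Bodineau, The Wulff construction in three and more dimensions, *Comm. Math. Phys.* 207 (1999).

[C] R. Cerf, *The Wulff Crystal in Ising and Percolation Models*, Lecture Notes in Math. 1878, Springer, 2006.

[DERST] S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov, V. Tassion, Supercritical sharpness of percolation, arXiv:2603.03257.

[DP] J.-D. Deuschel, A. Pisztora, Surface order large deviations for high-density percolation, *Probab. Theory Related Fields* 104 (1996).

[FMP] N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, *Ann. of Math.* 168 (2008).

[GM] G. Grimmett, J. Marstrand, The supercritical phase of percolation is well behaved, *Proc. Roy. Soc. London A* 430 (1990).

[HR] R. van der Hofstad, F. Redig, Maximal clusters in non-critical percolation and related models, arXiv:math/0402169.

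[KP] N. Küpper, M. D. Penrose, Largest component and sharpness in continuum percolation, arXiv:2407.10715.

[LLMS] L. Lichev, B. Lodewijks, D. Mitsche, B. Schapira, On the first and second largest components in the percolated random geometric graph, arXiv:2205.10923.

[LSS] T. Liggett, R. Schonmann, A. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997).

[P1] M. D. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[P2] M. D. Penrose, Giant component of the soft random geometric graph, arXiv:2204.10219.

[P3] M. D. Penrose, Supercritical phase of the random connection model, arXiv:2508.11562.

[Pi] A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Related Fields* 104 (1996).

[PP] M. D. Penrose, A. Pisztora, Large deviations for discrete and continuous percolation, *Adv. in Appl. Probab.* 28 (1996).
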